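# The quantum invariants preserved by rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anstee, Przytycki and Rolfsen proved that flipping an $n$-rotor preserves the Jones polynomial for $n\le5$, the HOMFLYPT polynomial for $n\le4$, and the Kauffman polynomial for $n=3$. We settle the same question for every simple Lie algebra, every irreducible representation $V$, and every $n\ge3$. The quantum invariant $J_V$ is preserved if and only if no irreducible module occurs more than $n$ times in $V^{\otimes n}$, and we list all such cases. In particular, 3-rotants share the HOMFLYPT polynomials of their directed 2-string satellites, the half-spin invariant of $\mathfrak{so}_{10}$, and the 27-dimensional invariant of $E_6$. They also share the Links–Gould polynomial. Finally, the unknot has a knotted $n$-rotant for every $n\ge6$.

## 1. Introduction

We use the definitions of [APR]. Let $n\ge3$. An *$n$-rotor* is a tangle $R$ in a regular $n$-gon, with two endpoints on each side, that is invariant under the rotation $\rho$ through $2\pi/n$. Let $\mu$ be the half-turn of space about a symmetry axis of the polygon. If $L=R\cup S$ is a link, then $L'=\mu R\cup S$ is an *$n$-rotant* of $L$, and $S$ is the *stator*.

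For oriented rotants, $\rho$ must preserve all orientations in $R$ or reverse them all. The second case requires $n$ even. All orientations in $\mu R$ are reversed if this is needed to match $S$.

### Previous results

- Oriented $n$-rotants have the same Jones polynomial for $n\le5$, HOMFLYPT polynomial for $n\le4$, and Kauffman polynomial for $n=3$ [APR, Theorems 3.1–3.3]. Jin and Rolfsen [JR] showed that these three bounds are sharp.
- Satellites of 3-rotants with wrapping number two have the same Kauffman bracket [APR, Corollary 4.5].
- Traczyk removed the bound on $n$ for rotors with at most two arcs between neighbouring segments. This holds for the bracket and, under an orientation hypothesis, for HOMFLYPT ([T1], [P, Theorem 2.3]).
- For all $n$, flipping an orientation-preserving rotor preserves the Conway polynomial [T2] and the Tristram–Levine signatures [DIPY].
- Khovanov homology can distinguish rotants with equal Jones polynomials [Mc].

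### New results

Let $\mathfrak g$ be a complex simple Lie algebra and $V$ a nontrivial finite-dimensional irreducible module. Let $J_V$ be the Reshetikhin–Turaev invariant of oriented links with all components coloured by $V$, at generic $q$, normalized to be independent of framing.

**Theorem A.** *For $n\ge3$ the following are equivalent.*

(a) *$J_V(L)=J_V(L')$ for every pair of oriented $n$-rotants.*

(b) *This holds whenever $L$ is a knot and the rotor is orientation-preserving.*

(c) *No irreducible $\mathfrak g$-module occurs more than $n$ times in $V^{\otimes n}$.*

(d) *Up to isomorphism of the pair $(\mathfrak g,V)$, the triple $(\mathfrak g,V,n)$ is in the following table.*

| $\mathfrak g$ | $V$ | $n$ | invariance |
|---|---|---|---|
| $\mathfrak{sl}_2$ | $\mathbb C^2$ | $3,4,5$ | [APR] |
| $\mathfrak{sl}_N$, $N\ge3$ | $\mathbb C^N$ | $3,4$ | [APR] |
| $\mathfrak{so}_N$ ($N=3$ or $N\ge5$), $\mathfrak{sp}_N$ ($N\ge4$ even) | $\mathbb C^N$ | $3$ | [APR] |
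| $\mathfrak{sl}_N$, $N\ge3$ | $S^2\mathbb C^N$ | $3$ | new |
| $\mathfrak{sl}_N$, $N\ge5$ | $\Lambda^2\mathbb C^N$ | $3$ | new |
| $\mathfrak{so}_{10}$ | half-spin, dimension 16 | $3$ | new |
| $E_6$ | dimension 27 | $3$ | new |

Isomorphism of pairs accounts for duals and triality.

The first three rows are the oriented polynomial statements of [APR, Theorems 3.1–3.3]. Condition (c) explains their bounds $5,4,3$. To my knowledge, the last four rows, the criterion, and the completeness of the table are new. The examples of [JR] concern the three classical polynomials only.

**Corollary.**

1. *If $K,K'$ are oriented 3-rotant knots and the pattern $Q$ is the closure of a directed 2-string tangle, then the zero-framed satellites $K*Q$ and $K'*Q$ have the same HOMFLYPT polynomial. This includes all $(2,k)$-cables.*
2. *The HOMFLYPT polynomial coloured by a partition $\lambda$ agrees on all oriented 3-rotant knots if and only if $|\lambda|\le2$.*
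3. *For every $d\ge4$, some oriented 3-rotant knots have different $d$-dimensional coloured Jones polynomials. Such knots are not related by any sequence of Conway mutations.*

*Proof.* The invariant $J_{\mathbb C^N}(K*Q)$ is a linear combination of $J_{S^2\mathbb C^N}(K)$ and $J_{\Lambda^2\mathbb C^N}(K)$, with coefficients independent of $K$ [Mo, §2]. A coloured or uncoloured HOMFLYPT polynomial determines, and is determined by, its $\mathfrak{sl}_N$ specializations for large $N$. So parts 1 and 2 follow from Theorem A. Part 3 follows from Theorem A and the mutation invariance of coloured Jones polynomials [MT]. ∎

For these patterns, part 1 upgrades [APR, Corollary 4.5] from the bracket to HOMFLYPT. Part 3 shows that the new invariance results are not instances of mutation invariance.

**Theorem B.** *Oriented 3-rotants have the same two-variable Links–Gould polynomial.*

Question 3.5 of [APR] asks whether the unknot has a knotted $n$-rotant.

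**Theorem C.** *For every $n\ge6$, the unknot has an oriented $n$-rotant with nontrivial Jones polynomial.*

The bound 6 in Theorem C is optimal by [APR, Theorem 3.1]. We do not settle Question 3.5 for $n\le5$, where a knotted rotant would have trivial Jones polynomial.

**Sources of the methods.** Section 3 extends an eigenspace argument that Morton [Mo] used for symmetric 2-tangles. Section 4 uses the STU and IHX relations [BN] and a case of a theorem of Schrijver [Sc], which we prove directly. It also uses an equivariant version of the realization of tree diagrams by braid commutators, an idea from [St] and [H].

## 2. Conventions

### Rotors in a cylinder

The endpoints of a rotor form a free orbit of the dihedral group $\langle\rho,\mu\rangle$ on the boundary of a ball. Moving this orbit equivariantly, we may take the ball to be $D^2\times[-1,1]$, with
$$\rho(z,s)=(\zeta z,s),\qquad \mu(z,s)=(\bar z,-s),\qquad \zeta=e^{2\pi i/n},$$
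and endpoints $(\zeta^j/2,\pm1)$. For an orientation-preserving rotor, we take the inputs at the bottom and the outputs at the top. Conversely, a $\rho$-invariant tangle of this kind that misses the axis has a rotor diagram, by general position in the quotient.

Tangles with these oriented endpoints are multiplied by stacking. Write $T^*$ for $\mu T$ with all orientations reversed. Then $(TU)^*=U^*T^*$, and the closure of $T^*$ is the closure of $T$ with all orientations reversed. A pair of orientation-preserving rotants consists of the closures of $RS$ and $R^*S$, where $R$ is a rotor and $S$ is any tangle.

Let $\delta$ be the braid with strands
$$s\longmapsto\left(\tfrac12\zeta^je^{\pi i(s+1)/n},\,s\right).$$
Then $\delta^*=\delta$. Conjugation by $\delta$ rotates a tangle by $\rho^{\pm1}$. Hence every orientation-preserving rotor satisfies
$$R\delta=\delta R. \tag{1}$$

### The quantum invariant

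Let $\mathfrak u$ be the compact real form of $\mathfrak g$. Choose a basis $e_a$ of $\mathfrak u$ that is orthonormal for minus the Killing form, and put
$$\Omega=\sum_a e_a\otimes e_a,\qquad \mathrm{Cas}=\sum_a e_a^2 .$$
The element $\mathrm{Cas}$ acts by a negative scalar on every nontrivial irreducible module, and by $-1$ on $\mathfrak g$.

Let $\lambda$ be the highest weight of $V$ and $v$ a highest weight vector. Let $H_n(\nu)$ be the space of highest weight vectors of weight $\nu$ in $V^{\otimes n}$.

Let $F$ be the Reshetikhin–Turaev functor of $U_h(\mathfrak g)$ over $\mathbb C[[h]]$. Rescale each crossing of two strands of the same irreducible colour by the appropriate power of the twist, so that $F$ is independent of framing. Write $J(T)$ for the invariant of the closure of $T$. We use the following standard facts; see [Ka, Tu], and [Li, §4] for (F5).

**(F1)** $F$ is multiplicative, and $J(T)=\operatorname{tr}_qF(T)$.

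**(F2)** Modulo $h$, crossings are transpositions of tensor factors, cups and caps are the ordinary duality maps, and $\operatorname{tr}_q$ is the ordinary trace. In particular, $F(\delta)$ reduces to a cyclic permutation $\gamma$ of the factors of $V^{\otimes n}$. Before rescaling, the square of the braiding is $1+\kappa h\Omega+O(h^2)$, for a constant $\kappa\neq0$.

**(F3)** Over $\mathbb C((h))$, the algebra of intertwiners of $V^{\otimes n}$ is $\prod_\nu\operatorname{End}(M_\nu)$, where $M_\nu$ is the space of quantum highest weight vectors. Its natural lattice reduces modulo $h$ to $H_n(\nu)$. The form $\operatorname{tr}_q(xy)$ on this algebra is nondegenerate.

**(F4)** Let $E_W$ be the trivial braid encircled by a horizontal circle with irreducible colour $W$. Then $F(E_W)$ is a scalar on each $M_\nu$. As $W$ varies, these scalars separate the weights $\nu$. Indeed, up to a factor independent of $\nu$, they are the characters of $W$ evaluated at $q^{2(\nu+\varrho)}$, where $\varrho$ is the Weyl vector.

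**(F5)** Reversing all components of a coloured link does not change $J$.

## 3. Invariance

**Lemma 1.** *Let $X_i$ be tangles with $X_i^*=X_i$ whose operators $F(X_i)$ commute. If $F(R)$ lies in the algebra they generate, then $J(R^*S)=J(RS)$ for all $S$.*

*Proof.* Write $F(R)=\sum a_wF(w)$, where each $w$ is a word in the $X_i$. The tangle $w^*$ is the reversed word, so $F(w^*)=F(w)$. Using (F5) twice,
$$J(R^*S)=J(S^*R)=\sum a_wJ(S^*w)=\sum a_wJ(w^*S)=J(RS).\qquad∎$$

Say that an operator has *simple spectrum* if its characteristic polynomial has no repeated root.

**Proposition 2.** *If $\gamma$ has simple spectrum on every $H_n(\nu)$, then $J_V$ agrees on all orientation-preserving $n$-rotants.*

*Proof.* The discriminant of $F(\delta)$ on $M_\nu$ is nonzero modulo $h$. So $F(\delta)$ has simple spectrum on $M_\nu$. By (1), $F(R)$ acts on each $M_\nu$ as a polynomial in $F(\delta)$.

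By (F4), the projection onto each factor in (F3) is a polynomial in the operators $F(E_W)$. Since $\delta^*=\delta$ and $E_W^*=E_W$, Lemma 1 applies. ∎

**Proof of (d) ⇒ (a) and (d) ⇒ (c).** We check the hypothesis of Proposition 2 for each entry of the table.

For $(\mathfrak{sl}_N,\mathbb C^N)$, the spaces $H_n(\nu)$ are the irreducible $\mathfrak S_n$-modules with at most $N$ rows. On the standard module $(n-1,1)$, the $n$-cycle has each nontrivial $n$th root of unity as an eigenvalue once. Its spectrum remains simple after tensoring with the sign module. On $(2,2)$ its eigenvalues are $1,-1$. On $(3,2)$ they are the five fifth roots of unity. Together with the one-dimensional modules, this covers $n\le4$ for all $N$, and $n=5$ for $N=2$.

For $n=3$, the 3-cycle has eigenvalue $1$ on the trivial and sign modules. On the standard module it has the two primitive cube roots of unity. So the hypothesis says that both $S^3V\oplus\Lambda^3V$ and the mixed Schur power $S_{21}V$ are multiplicity-free. The standard decompositions [Md, Sl] are:

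| $V$ | $S^3V$ | $\Lambda^3V$ | $S_{21}V$ |
|---|---|---|---|
| $\mathbb C^N$ of $\mathfrak{so}_N$ | $[3]+[1]$ | $[1^3]$ | $[2,1]+[1]$ |
| $\mathbb C^N$ of $\mathfrak{sp}_N$ | $[3]$ | $[1^3]+[1]$ | $[2,1]+[1]$ |
| $S^2\mathbb C^N$ | $(6)+(4,2)+(2^3)$ | $(4,1^2)+(3^2)$ | $(5,1)+(4,2)+(3,2,1)$ |
| $\Lambda^2\mathbb C^N$ | $(1^6)+(2^2,1^2)+(3^2)$ | $(3,1^3)+(2^3)$ | $(2,1^4)+(2^2,1^2)+(3,2,1)$ |
| $16$ of $\mathfrak{so}_{10}$ | $672+144$ | $560$ | $1200+144+16$ |
| $27$ of $E_6$ | $3003+650+1$ | $2925$ | $5824+650+78$ |

Square brackets denote traceless tensors, and the last two rows list dimensions. Partitions with more than $N$ rows are omitted. The module $[1^3]$ is zero for $\mathfrak{sp}_4$, trivial for $\mathfrak{so}_3$, adjoint for $\mathfrak{so}_5$, and a sum of two inequivalent 10-dimensional modules for $\mathfrak{so}_6$. The hypothesis holds in every row.

Since $\gamma^n=1$, simple spectrum gives $\dim H_n(\nu)\le n$, which is (c). Proposition 2 gives (a) for orientation-preserving rotors. The only entries with $n$ even are $(\mathfrak{sl}_N,\mathbb C^N,4)$. For these, the orientation-reversing case is [APR, Theorem 3.2]. ∎

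## 4. Invariance bounds the multiplicities

The converse has to allow for outer automorphisms. Let $G$ be the simply connected group of $\mathfrak g$, and let $\Gamma$ be the group of Dynkin diagram automorphisms fixing $\lambda$. Then $\widehat G=G\rtimes\Gamma$ acts on $V$, with $\Gamma$ fixing $v$. Put
$$\mathcal A=\operatorname{End}_{\widehat G}(V^{\otimes n}).$$
Let $m_n(V)$ and $\widehat m_n(V)$ be the largest multiplicities in $V^{\otimes n}$ of an irreducible module of $G$ and of $\widehat G$, respectively. Restriction to $G$ shows that $\widehat m_n\le m_n$.

**Proposition 3.** *Condition (b) implies $\widehat m_n(V)\le n$.*

We will show that the leading terms of rotors span the whole centralizer of $\gamma$ in $\mathcal A$. Condition (b) then forces this centralizer to be commutative.

### 4.1 A spanning set for $\mathcal A$

A *placement* $\pi$ distributes the $k$ slots of $\mathfrak g^{\otimes k}$ among $n$ ordered lists, one for each strand. Multiplying the entries of each list in $\operatorname{End}V$ defines a linear map $\pi:\mathfrak g^{\otimes k}\to\operatorname{End}(V^{\otimes n})$. For $k\ge3$, put
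$$C_k=\sum[\cdots[[e_{a_2},e_{a_3}],e_{a_4}],\dots,e_{a_k}]\otimes e_{a_2}\otimes\dots\otimes e_{a_k}.$$
Equivalently, $C_k=[\cdots[\Omega_{12},\Omega_{13}],\dots,\Omega_{1k}]$.

**Lemma 4.** *The operators $\pi(C_k)$, for all $k\geq 3$ and all placements $\pi$, span $\mathcal A$.*

*Proof.* They lie in $\mathcal A$ because $C_k$ is $\operatorname{Aut}\mathfrak g$-invariant. We prove that they span in four steps.

*Step 1: $\mathcal A$ is spanned by placements of $\operatorname{Aut}\mathfrak g$-invariant tensors.*

Let $V=V_1,\dots,V_r$ be the distinct twists of $V$ by automorphisms. The $V_j^{\otimes n}$ are inequivalent irreducible $\mathfrak g^{\oplus n}$-modules. Writing $T(\mathfrak g)$ for the tensor algebra, the density theorem shows that
$$T(\mathfrak g)^{\otimes n}\longrightarrow\prod_j\operatorname{End}(V_j^{\otimes n})$$
is onto.

The kernel is stable under $\operatorname{Aut}\mathfrak g$, so this group acts on the target. It permutes the factors transitively, and the stabilizer of the first factor acts on that factor through conjugation by $\widehat G$. Thus projection to the first factor identifies the invariants of the target with $\mathcal A$. Since $\operatorname{Aut}\mathfrak g$ is reductive, invariants lift to invariants.

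*Step 2: invariant tensors are spanned by diagrams.*

Let $f\in\mathfrak u^{\otimes3}$ be the alternating tensor $\langle[x,y],z\rangle$. A *diagram* is a graph with cyclically oriented trivalent vertices and $k$ numbered univalent vertices, called legs. It defines a tensor in $\mathfrak u^{\otimes k}$: put $f$ at each trivalent vertex and contract along the edges.

The stabilizer of $f$ in $O(\mathfrak u)$ is $\operatorname{Aut}\mathfrak u$. Suppose $x\in\mathfrak u^{\otimes k}$ is fixed by this stabilizer. Then $gf\mapsto gx$ is a well-defined continuous equivariant map on the compact orbit $O(\mathfrak u)f$. Approximate it uniformly by polynomial maps, and average these over $O(\mathfrak u)$. This gives equivariant polynomial maps $p:\mathfrak u^{\otimes3}\to\mathfrak u^{\otimes k}$ with $p(f)$ arbitrarily close to $x$.

By Weyl's first fundamental theorem for the orthogonal group, each $p(f)$ is a linear combination of diagrams. Their span is finite-dimensional, hence closed, so it contains $x$. Apply this to the real and imaginary parts of an $\operatorname{Aut}\mathfrak g$-invariant tensor.

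*Step 3: connected diagrams suffice.*

Components without legs contribute scalars and can be discarded. The empty diagram gives the identity, which is a nonzero multiple of $\mathrm{Cas}$ on the first strand. It can therefore be replaced by a single edge.

On $\mathfrak g\otimes\mathfrak g$, the operator $\Omega$ equals $1+\frac12\mathrm{Cas}$. It is diagonalizable, and its $1$-eigenspace is exactly the invariant line. So the projection onto that line is a polynomial in $\Omega$ *with zero constant term*.

As a tensor with four legs, this projection is $1/\dim\mathfrak g$ times the diagram consisting of two disjoint edges. For $j\ge1$, the tensor $\Omega^j$ is, up to sign, a ladder with $j$ rungs, which is connected. Hence two disjoint edges equal a linear combination of connected diagrams.

Apply this identity to short segments of edges in two different components of a diagram. It lowers the number of components, so we may repeat until the diagram is connected.

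*Step 4: the tensors $C_k$ suffice.*

A diagram with one leg is zero, since $\mathfrak g$ has no invariant vector. So consider a connected diagram with at least two legs. Inserting a bigon in an edge multiplies it by a nonzero scalar. We may thus assume that it contains a cycle.

Suppose a leg is adjacent to a vertex on a cycle. The identity $[x,y]=xy-yx$ in $\operatorname{End}V$ (the STU relation) removes this vertex. It expresses the placed diagram as a difference of two placed connected diagrams, each with one more leg and smaller first Betti number.

Otherwise, take a shortest path from a leg to a cycle. Apply the Jacobi identity (the IHX relation) to its last edge. The two resulting diagrams are connected and have the same Betti number, and in each the distance from a leg to a cycle is smaller.

By induction we reach placed trees with at least three legs. Rooted at a leg, a tree represents a multilinear Lie monomial. Such a monomial is a linear combination of left-normed ones. These give $C_k$ with its slots permuted. ∎

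### 4.2 Realization by rotors

A *string link* will mean a tangle without closed components that joins each input to the output directly above it.

**Lemma 5.** *Let $y=\pi(C_k)$. There are string links $U$ and $R$, with $R$ an orientation-preserving $n$-rotor, such that*
$$F(U)=1+(\kappa h)^{k-1}y+O(h^k),$$
$$F(R)=1+(\kappa h)^{k-1}\sum_{j=0}^{n-1}\gamma^jy\gamma^{-j}+O(h^k).$$

*Proof.* Let $A_{1j}$ be the standard pure braid generators, and form the iterated group commutator
$$b_k=[\cdots[A_{12},A_{13}],\dots,A_{1k}].$$
Scalar normalizations cancel in commutators. Hence (F2) gives
$$F(b_k)=1+(\kappa h)^{k-1}C_k+O(h^k).\tag{2}$$

Mark $k$ points at distinct heights on the trivial $n$-braid, on the strands and in the order prescribed by $\pi$. Choose a small box, away from the strands and the axis, whose $n$ rotated copies are disjoint. Join the marked points to the box by arcs. Choose the arcs to avoid the axis and, except at their ends, the strands and all the boxes. By general position, we may assume that these arcs and their rotated copies are pairwise disjoint.

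Push a finger of the strand along each arc, so that the tips pass through the box as $k$ parallel, equally oriented strands. Do the same at every rotated copy. The result is a rotor isotopic to the trivial braid. Define $U$ by inserting $b_k$ in one box. Define $R$ by inserting its rotated copies in all $n$ boxes.

The operator of the tangle is multilinear in the operators of the boxes, so we can expand using (2). Choosing $1$ in every box gives the identity. Choosing the nonconstant part in two or more boxes gives $O(h^{2k-2})$, which is $O(h^k)$.

For a term with exactly one nonconstant choice, the coefficient of $h^{k-1}$ is computed with the rest of the tangle reduced modulo $h$. By (F2), this simply multiplies the slots of $C_k$ along the strands. The $n$ boxes therefore contribute the $n$ conjugates of $y$. ∎

### 4.3 Proof of Proposition 3

Let $R_1,R_2$ be rotors from Lemma 5, with symmetrized leading terms $x_1,x_2$. Their product is again a rotor. Let $S$ be $\delta$ or $U\delta$, where $U$ is any string link from Lemma 5, with leading term $y$.

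All closures in the following calculation are knots. Applying (b) three times, and using cyclicity of the closure, gives
$$J(R_1R_2S)=J(R_2^*R_1^*S)=J(R_2R_1^*S)=J(R_2R_1S).$$
Subtract the equations for the two choices of $S$:
$$\operatorname{tr}_q\Bigl(\bigl(F(R_1)F(R_2)-F(R_2)F(R_1)\bigr)\,(F(U)-1)\,F(\delta)\Bigr)=0.$$
The coefficient of the lowest possible power of $h$ gives
$$\operatorname{tr}\bigl([x_1,x_2]\,y\,\gamma\bigr)=0.$$

By Lemma 4, the elements $y$ span $\mathcal A$. The element $\gamma$ is a unit of $\mathcal A$, and the trace form on the semisimple algebra $\mathcal A$ is nondegenerate. Hence $[x_1,x_2]=0$.

Lemma 4 also shows that the possible elements $x_i$ span the centralizer of $\gamma$ in $\mathcal A$. This centralizer is therefore commutative.

Now $\mathcal A$ is the product of the full matrix algebras of the $\widehat G$-multiplicity spaces. Commutativity of the centralizer forces every eigenspace of $\gamma$ in each multiplicity space to have dimension at most one. Since $\gamma^n=1$, each multiplicity space has dimension at most $n$. ∎

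## 5. The classification

Condition (a) trivially implies (b), and each of (b) and (c) implies $\widehat m_n\le n$. The following proposition therefore completes the proof of Theorem A.

**Proposition 6.** *If $n\ge3$ and $\widehat m_n(V)\le n$, then $(\mathfrak g,V,n)$ is in the table of Theorem A.*

By Clifford theory, the $\widehat G$-multiplicities in $V^{\otimes n}$ are the multiplicities of the irreducible modules $\chi$ of the stabilizer $\Gamma_\nu$ in $H_n(\nu)$, as $\nu$ varies.

**Lemma 7.** *If $\widehat m_n\ge2$, then $\widehat m_{n+1}>\widehat m_n$.*

*Proof.* Choose $\nu,\chi$ attaining $\widehat m_n$. Then $\nu\ne n\lambda$, and $\Gamma_{\nu+\lambda}=\Gamma_\nu$. The map $u\mapsto u\otimes v$ embeds the $\chi$-isotypic part of $H_n(\nu)$ in that of $H_{n+1}(\nu+\lambda)$.

If it were onto, its image would be an $\mathfrak S_{n+1}$-stable subspace of $V^{\otimes n}\otimes v$. Such a subspace lies in $\mathbb Cv^{\otimes(n+1)}$, contradicting $\nu\neq n\lambda$. ∎

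For a connected subdiagram $I$ of the Dynkin diagram, let $\mathfrak g_I$ be the corresponding simple subalgebra. Let $V_I=U(\mathfrak g_I)v$. This is the irreducible $\mathfrak g_I$-module whose Dynkin labels are those of $\lambda$ on $I$.

**Lemma 8.** $m_n(V_I)\le m_n(V)$.

*Proof.* A $\mathfrak g_I$-highest weight vector in $V_I^{\otimes n}$ has $\mathfrak g$-weight $n\lambda-\beta$. Here $\beta$ is a sum of simple roots in $I$ and is determined by the $\mathfrak g_I$-weight. For $j\notin I$, the weight $n\lambda-\beta+\alpha_j$ does not occur in $V^{\otimes n}$. So the vector is also $\mathfrak g$-highest. ∎

**Lemma 9.** *If $\beta$ is neither zero nor a simple root, then $H_n(n\lambda-\beta)$ contains a direct sum of $\binom n2$ copies of $H_2(2\lambda-\beta)$, as a $\Gamma_\beta$-module.*

*Proof.* For $i<j$, put $u\in H_2(2\lambda-\beta)$ in slots $i,j$, and put $v$ in the other slots. Write $V=\mathbb Cv\oplus V'$, where $V'$ is the sum of the lower weight spaces. Only the pair $(i,j)$ contributes to the summand with $V'$ in both slots $i$ and $j$. It therefore suffices to show that $H_2(2\lambda-\beta)$ projects injectively to $V'\otimes V'$.

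An element of the kernel has the form $x\otimes v+v\otimes y$, with $x,y$ of weight $\lambda-\beta$. Since $\beta$ is not simple, each simple raising operator sends $x,y$ into $V'$. It must therefore kill $x$ and $y$ separately. Irreducibility of $V$ gives $x=y=0$. ∎

Call $V$ *defining* if the image of $\mathfrak g$ is $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.

**Lemma 10.** *Let $V$ be self-dual.*

1. *If $\widehat m_3(V)\le3$, then $V$ is defining.*
2. *If $\dim V\ge3$, then $\widehat m_4(V)\ge6$.*

*Proof.* The group $\widehat G$ acts on the $G$-invariant line in $V\otimes V$ by a character $\varepsilon$. Thus $V\cong V^*\otimes\varepsilon$. The multiplicity of $V\otimes\varepsilon$ in $V^{\otimes3}$ is then
$$\dim\operatorname{End}_{\widehat G}(V\otimes V)=\dim\operatorname{End}_{\widehat G}(\mathfrak{gl}(V)).$$

Let $\mathfrak a$ be the orthogonal or symplectic algebra of the invariant form. If $\mathfrak g\ne\mathfrak a$, then $\dim V\ge3$, and
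$$0\subset\mathfrak g\subset\mathfrak a\subset\mathfrak{sl}(V)\subset\mathfrak{gl}(V)$$
is a strictly increasing chain of $\widehat G$-modules. The multiplicity above is then at least 4. This proves part 1.

For part 2, apply Lemma 9 with $n=4$ and $\beta=2\lambda$. The dominant weight $2\lambda$ is a simple root only when $\dim V=2$. ∎

**Proof of Proposition 6.** By Lemma 7, $\widehat m_j\le j$ for $3\le j\le n$. We first use $\widehat m_3\le3$. If $V$ is self-dual, it is defining by Lemma 10, and so it appears in the table.

Suppose $V$ is not self-dual. Then $\mathfrak g$ has type $A_r$ with $r\ge2$, type $D_r$ with $r\ge5$ odd, or type $E_6$. In these types the only nontrivial diagram automorphism induces duality. So $\Gamma$ is trivial and $m_j=\widehat m_j$.

By Lemmas 8 and 10, every nontrivial self-dual $V_I$ is defining. In simply-laced types, up to diagram automorphism, the defining modules are
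$$(A_1,\omega_1),\quad(A_1,2\omega_1),\quad(A_3,\omega_2),\quad(D_k,\omega_1).\tag{3}$$
Here and below we use Bourbaki's numbering. Taking $I$ to be a single node shows that every label of $\lambda$ is at most 2.

*Only one label is nonzero.* Otherwise, take a shortest path $I$ between two nodes with nonzero labels. It has type $A_k$ with $k\ge2$, and weight $a\omega_1+b\omega_k$ with $a,b\ge1$. This weight is the partition $\xi=(a+b,b^{k-1},0)$. If $\theta$ is the highest root of $A_k$, then
$$2\xi-\theta=(2a+2b-1,(2b)^{k-1},1).$$
There are at least two Littlewood–Richardson tableaux of shape $(2\xi-\theta)/\xi$ and content $\xi$:

- Fill row $i$ with $i$ for $1\le i\le k$, and put $1$ in the box of row $k+1$.
- Fill row 1 with $1$. For $2\le i\le k$, fill row $i$ with one $i-1$ followed by $b-1$ copies of $i$. Put $k$ in the box of row $k+1$.

Lemma 9 with $\beta=\theta$ now gives $m_3(V_I)\ge6$. This contradicts Lemma 8.

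Thus $\lambda=a\omega_i$ with $a\in\{1,2\}$. We compare self-dual restrictions with the list (3).

- **Type $A_r$.** If $a=2$, then $i$ is an end node, since $(A_3,2\omega_2)$ is not in (3). If $a=1$, then $i\in\{1,2,r-1,r\}$, since $(A_5,\omega_3)$ is not in (3). This leaves $\mathbb C^N$, $S^2\mathbb C^N$, $\Lambda^2\mathbb C^N$ and their duals.
- **Type $D_r$.** Since $V$ is not self-dual, $i$ is a spin node. The subdiagram $D_4$ forces $a=1$. The half-spin modules of $D_6$ are self-dual and not defining, so $r=5$.
- **Type $E_6$.** Up to duality, $i\in\{1,3\}$. On the subdiagram $D_5$ with nodes $1,\dots,5$, the weight is respectively $a\omega_1$ or $a\omega_2$. Both are self-dual, so $i=1$ and $a=1$.

This proves the proposition for $n=3$.

Suppose $n\ge4$, so that $\widehat m_4\le4$. By Lemma 10, a self-dual $V$ must have dimension 2. The modules in the last four rows of the table have restrictions $V_I$ equal to
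$$(A_1,2\omega_1),\quad(A_3,\omega_2),\quad(D_4,\omega_1),\quad(D_5,\omega_1),$$
respectively, up to diagram automorphism. Lemmas 8 and 10 exclude all four. Only $(\mathfrak{sl}_N,\mathbb C^N)$ remains.

For $N\ge3$, the module $(3,1,1)$ occurs six times in $V^{\otimes5}$, so $n\le4$. For $N=2$, the module $(4,2)$ occurs nine times in $V^{\otimes6}$, so $n\le5$. ∎

## 6. The Links–Gould polynomial

In this section $F$ is the tangle functor of the generic 4-dimensional $U_q\mathfrak{sl}(2|1)$-module $V$. We work over an algebraically closed field containing the independent variables $t_0,t_1$. We use these published facts.

- The Links–Gould invariant of the closure of $T$ is a linear function of $F(T)$. It is unchanged by reversing all components [DKL].
- The braid group $B_3$ spans the algebra $LG_3$ of intertwiners of $V^{\otimes3}$. The braiding satisfies $(\sigma+1)(\sigma-t_0)(\sigma-t_1)=0$ [MW].
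- The quotient of the group algebra of $B_3$ by this cubic relation is semisimple of dimension 24. Its irreducible modules correspond to the seven nonempty subsets $Y\subseteq\{-1,t_0,t_1\}$. The module for $Y$ has dimension $|Y|$, and $\sigma_1$ has spectrum $Y$ on it (see [MW]).

**Proof of Theorem B.** Choose generators so that $\delta^{\pm1}=\sigma_1\sigma_2$. The sign is immaterial, so take it to be positive. Put $\Delta=\sigma_1\sigma_2\sigma_1$. The elements $\delta,\Delta$ generate $B_3$, and $\delta^3=\Delta^2$ is central.

On an irreducible module of dimension $d$, both are diagonalizable, and $\Delta$ has an eigenspace of dimension at least $\lceil d/2\rceil$. If $d\in\{2,3\}$ and $\delta$ had a repeated eigenvalue, its eigenspace would meet this eigenspace of $\Delta$. A common eigenvector would contradict irreducibility. So $\delta$ has simple spectrum on each of the seven modules.

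The scalar $z$ by which $\delta^3$ acts satisfies $z^d=\det(\sigma_1)^6$. Up to roots of unity, its seven values are
$$1,\quad t_0^6,\quad t_1^6,\quad t_0^3,\quad t_1^3,\quad (t_0t_1)^3,\quad (t_0t_1)^2.$$
These are distinct monomials. Hence $\delta$ has simple spectrum on the direct sum of the seven modules.

The centralizer of $F(\delta)$ in $LG_3$ therefore consists of polynomials in $F(\delta)$. Every oriented 3-rotor $R$ is orientation-preserving, so by (1), $F(R)$ is such a polynomial. The proof of Lemma 1 now applies unchanged. ∎

## 7. Knotted rotants of the unknot

We prove Theorem C. Take $\mathfrak g=\mathfrak{sl}_2$, $V=\mathbb C^2$ and $n\ge6$, and return to the polygon picture.

**The rotor.** Let $\Sigma_0$ be a planar star made of a central disc and $n$ radial bands, called arms. Arm $j\in\mathbb Z/n$ ends between the two marked points of side $j$. The oriented boundary of $\Sigma_0$, with the ends of the arms omitted, is a trivial orientation-preserving rotor. Choose $\mu$ to send arm $j$ to arm $-j$.

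Apply the construction of Lemma 5 with $k=4$, using the arms in place of the strands. Each box now contains $b_4$ with its strands replaced by flat bands. For box 0, place slots 2 and 4 on arm 0, slot 1 on arm 1, and slot 3 on arm 3. Let $R$ be the boundary tangle of the resulting surface. It is an orientation-preserving rotor.

Put $D=\{0,1,3\}$. Box $j$ involves exactly the arms in $D+j$. The cyclic sequence of gaps of $D$ is $(1,2,n-3)$, and these three numbers are distinct. Therefore
$$D+j\ne D\quad(j\ne0),\qquad -(D+j)\ne D\quad(\text{all }j).\tag{4}$$

**The stator.** Let $S$ cap off the end of each arm outside $D$ by a small arc. On the remaining six endpoints, let $S$ be an oriented tangle $S_0$, to be chosen below.

A capped arm can be retracted along itself into the central disc. This deletes the corresponding strands in the boxes. Deleting any strand of $b_4$ makes it the trivial braid.

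By (4), every box of $R\cup S$ except box 0 becomes trivial. In the rotant, every box becomes trivial. Hence
$$R\cup S=T\cup S_0,\qquad R^*\cup S=T_0\cup S_0,\tag{5}$$
where $T_0$ is the boundary tangle of the planar three-armed star, and $T$ is obtained from it by inserting box 0.

**The tangles $T$ and $T_0$ have different operators.** Regard $F(T)$ and $F(T_0)$ as vectors in $(V\otimes V^*)^{\otimes3}[[h]]$, with factors indexed by $D$. Apply (2) with colour $V\otimes V^*$. As in Lemma 5,
$$F(T)-F(T_0)=(\kappa h)^3\,\pi(C_4)\,\tau+O(h^4),$$
where $\tau$ is the classical value of $T_0$, namely the tensor $\operatorname{tr}(xyz)$.

The operator $\pi(C_4)$ preserves the splitting $V\otimes V^*=\mathbb C\oplus\mathfrak g$ in each factor. The component of $\tau$ in $\mathfrak g^{\otimes3}$ is a nonzero multiple of the structure tensor $f$.

For $\mathfrak{sl}_2\cong\mathfrak{so}_3$, the vector triple product identity shows that $C_4$ is a nonzero multiple of
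$$\sum_{a,b}\bigl(e_b\otimes e_a\otimes e_b\otimes e_a-e_a\otimes e_a\otimes e_b\otimes e_b\bigr).$$
Multiplying slots 2 and 4 in that order, $\pi(C_4)$ is thus a nonzero multiple of
$$\mathrm{Cas}_0\,\Omega_{13}-\Omega_{01}\Omega_{03},$$
where the subscripts now name arms. On $f$, the operator $\mathrm{Cas}_0$ acts by $-1$ and each $\Omega_{ij}$ acts by $\frac12$. The displayed operator therefore acts on $f$ by $-\frac34$. Hence $F(T)\ne F(T_0)$.

**The choice of $S_0$.** The tangle $T_0$ consists of three boundary-parallel arcs. Move the endpoints so that it becomes the trivial upward-oriented 3-braid. This changes $F$ by an invertible linear map. So $T$ becomes a 3-string link $T'$ with $F(T')\ne1$.

The intertwiner algebra of $V^{\otimes3}$ is the Temperley–Lieb algebra, with basis $1,u_1,u_2,u_1u_2,u_2u_1$. The operators $F(\sigma_i^{\pm1})$ have the same span as $1,u_i$. So this algebra is spanned by the images of the eight braids
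$$\sigma_1^{\pm1}\sigma_2^{\pm1},\qquad \sigma_2^{\pm1}\sigma_1^{\pm1}.$$
Each of them closes to an unknot. By nondegeneracy in (F3), one of them, say $b$, satisfies $J(T'b)\ne J(b)$.

Let $S_0$ be the exterior tangle that forms the closure with $b$. By (5), $R^*\cup S$ is the unknot. Its $n$-rotant $R\cup S$ is a knot with nontrivial Jones polynomial. ∎
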